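\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[width=160mm,top=25mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LY}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Lee-Yang Property, Log-concavity and Gaussian Multiplicative Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Newman and Wu proved that the symmetric sub-Gaussian distributions whose moment
generating functions vanish only on the imaginary axis form a weakly closed
class. We give a short proof, which uses one concavity inequality and needs
neither a product expansion nor control of variances. We also prove their
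companion theorem on tails without the Goldberg-Ostrovskii theorem. Their
application, that complex Gaussian multiplicative chaos fails the Lee-Yang
property for $1<\beta<\sqrt2$, rests on an incorrect moment estimate. We show
that the property in fact holds for all $0<\beta<\sqrt2$.
\end{abstract}
\maketitle

\section{Overview}

By the theorem of Lee and Yang \cite{LY}, the magnetization $X$ of a finite
Ising ferromagnet has a moment generating function $\E[e^{zX}]$ with only pure
imaginary zeros (PIZ). To carry this property to other systems one usually takes
limits. The main general theorem of Newman and Wu \cite[Theorem 7]{NW} makes this
easy: for symmetric sub-Gaussian variables, convergence in distribution alone
preserves both PIZ and the sub-Gaussian tail, with no uniformity assumed.

Our first purpose is a simpler proof of that theorem (Theorem \ref{weak} below).
The function $w\mapsto\E[\cosh(\sqrt w X)]$ is a characteristic function to the
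left of the origin and a moment generating function to the right of it. Under PIZ
it is log-concave across the origin. A lower bound on the left, which weak
convergence supplies, therefore becomes a Gaussian upper bound on the right. The
complete proof takes about a page of Section \ref{sec:weak}. That section also
proves the second general theorem of \cite{NW}, on tails (Theorem \ref{tail}).

The tail theorem is applied in \cite{NW} to conclude that continuum complex
Gaussian multiplicative chaos does not have PIZ when $\beta\in(1,\sqrt2)$. We give
no simpler proof of that statement, because it is false. The tails in question
are sub-Gaussian (Proposition \ref{mom}), and PIZ holds for every
$\beta\in(0,\sqrt2)$ (Theorem \ref{chaos}). This correction occupies Sections
\ref{sec:cond}--\ref{sec:gmc}, and Section \ref{sec:weak} does not depend on it.

\section{Introduction}

The proof of the weak convergence theorem in \cite{NW}, a theorem also surveyed in
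\cite{NW2}, starts from Newman's representation \cite{Ne}
\begin{equation}\label{prod}
\E[e^{zX}]=e^{Bz^2}\prod_k\left(1+z^2/y_k^2\right).
\end{equation}
This takes Hadamard's factorization theorem together with two facts that do not
follow from the order of growth alone, namely $\sum y_k^{-2}<\infty$ and $B\ge0$.
The theorem is then proved for sequences with bounded variances. A second
argument, by contradiction, shows that the variances are bounded.

We replace all of these steps by one inequality (Proposition \ref{key}), and prove
it by dividing out finitely many zeros in a disc. The ingredients are classical.
Lemma \ref{lag} is Laguerre's inequality (see \cite[Ch.~VIII]{Le} for the
Laguerre-P\'olya class), and its proof follows the pattern of Landau's lemma on
logarithmic derivatives \cite[\S3.9]{Ti}. Log-concavity of $\E[\cosh(\sqrt wX)]$
for $w\ge0$ was deduced from (\ref{prod}) in \cite{HNT}. The idea of using
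positivity of the limiting characteristic function near zero comes from the last
step of the proof in \cite{NW}.

The tail theorem is obtained in \cite{NW} by quoting a theorem of Goldberg and
Ostrovskii \cite{GO}, which contains the difficulty. We derive it from Hadamard's
theorem by comparing a suitable ray with the real axis, a method going back to
Marcinkiewicz \cite{Ma}. We have not seen the proof in \cite{GO}, and ours may
overlap with it.

Our result on chaos comes from a Lee-Yang theorem for a planar Coulomb gas. Call a
polynomial \emph{stable} if it does not vanish when all its variables have positive
real part. Given distinct points $x_1,\dots,x_N\in\C$ and
$S\subset\{1,\dots,N\}$, write
\[
\Delta(S)=\prod_{i<j,\ i,j\in S}|x_i-x_j|,\qquad t^S=\prod_{i\in S}t_i .
\]

\begin{theorem}\label{gas}
For $0<p<2$ and $1\le n\le N$, the polynomial $\sum_{|S|=n}\Delta(S)^p\,t^S$ is
stable.
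\end{theorem}

For $p=2$ this polynomial is a determinant, whose stability is well known
\cite{COSW}. For $n=2$ the statement follows from Schoenberg's theorem that
$|x-y|^p$ has negative type \cite{Sc}. We have not found the general case in the
literature. To prove it we start at $p=2$ and add many particles on circles, which
then act as conductors (Section \ref{sec:cond}). This picture of a log-gas is
familiar in physics \cite{Fo}. An array of small conductors acts as a dielectric
and lowers $p$ (Section \ref{sec:pf}). The array we use is the coated disc
assemblage of Hashin and Shtrikman \cite{HS}.

\section{Lee-Yang property and weak convergence}\label{sec:weak}

\begin{definition}[\cite{Ne,NW}]\label{def}
The class $\LY$ consists of the real random variables $X$ such that
\begin{enumerate}
\item the law of $X$ is symmetric,
\item $\E[e^{bX^2}]$ is finite for at least one $b>0$,
\item every zero of $z\mapsto\E[e^{zX}]$ is pure imaginary.
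\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem 7]{NW}}]\label{weak}
If $X_n\in\LY$ for all $n$ and $X_n\to X$ in distribution, then $X\in\LY$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 11]{NW}}]\label{tail}
Let $X$ be a real random variable with $\E[e^{b|X|^a}]<\infty$ for some $b>0$ and
$a>1$. If $\E[e^{zX}]$ has only pure imaginary zeros, then
$\E[e^{b'X^2}]<\infty$ for some $b'>0$.
\end{theorem}

Theorem \ref{weak} will be read off from the following inequality. It is an
equality for centered Gaussian $X$ and real $z$.

\begin{proposition}\label{key}
Let $X\in\LY$, and suppose that $\varphi(t)=\E[e^{itX}]$ is positive on
$[0,\delta]$, where $\delta>0$. Then
\[
\left|\E[e^{zX}]\right|\le\varphi(\delta)^{-(\Re z)^2/\delta^2},\qquad z\in\C .
\]
\end{proposition}

\begin{lemma}\label{lag}
Let $g$ be entire, with only real zeros, and let $|g(w)|\le Ce^{C|w|}$. Then
$\log|g|$ is concave on every real interval that contains no zero of $g$.
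\end{lemma}

\begin{proof}
Fix a real $c$ with $g(c)\ne0$. Take a circle $|w-c|=R$ that avoids the zeros,
and let $M$ be the maximum of $|g|$ on it. Dividing out the zeros $c+Ra_j$ inside
the circle, where $a_j$ is real and $0<|a_j|<1$, we can write
\[
g(c+R\zeta)=Me^{-h(\zeta)}\prod_j\frac{\zeta-a_j}{1-a_j\zeta}
\]
with $h$ analytic on the closed unit disc. Each fraction has modulus one on the
unit circle, so $\Re h\ge0$ there. Hence
\[
|h''(0)|=\left|\frac2\pi\int_0^{2\pi}\Re h(e^{i\theta})\,e^{-2i\theta}d\theta\right|
\le4\Re h(0)\le4\log\frac M{|g(c)|}.
\]
Along the real axis, the logarithm of the modulus of the $j$th fraction has second
derivative $a_j^2-a_j^{-2}<0$ at $\zeta=0$. Therefore
\[
R^2(\log|g|)''(c)\le4\log\frac M{|g(c)|}\le 4CR+O(1).
\]
Divide by $R^2$ and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By symmetry, $\E[e^{zX}]=g(z^2)$ for an entire function $g$, and by PIZ the zeros
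of $g$ are real. Since $|zX|\le bX^2+|z|^2/4b$, we have $|g(w)|\le Ce^{|w|/4b}$.
Also $g(-t^2)=\varphi(t)$, so $g$ is positive on $[-\delta^2,\infty)$. By Lemma
\ref{lag}, $\log g$ is concave there. As $\log g(0)=0$, comparing slopes on the two
sides of the origin gives
\[
\frac{\log g(x^2)}{x^2}\le\frac{-\log\varphi(\delta)}{\delta^2}
\qquad\text{for real }x\neq0 .
\]
Finally, $|\E[e^{zX}]|\le g(x^2)$ for $x=\Re z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
The limit $X$ is symmetric. Choose $\delta>0$ so that its characteristic function
exceeds $1/2$ on $[0,\delta]$. Characteristic functions converge uniformly on
compact sets, so that of $X_n$ exceeds $1/e$ on $[0,\delta]$ for large $n$. For
such $n$, Proposition \ref{key} gives
\begin{equation}\label{unif}
\left|\E[e^{zX_n}]\right|\le e^{(\Re z)^2/\delta^2}.
\end{equation}
In particular $e^{zX_n}$ is bounded in $L^2$, so $\E[e^{zX_n}]\to\E[e^{zX}]$. By
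(\ref{unif}) and Vitali's theorem the convergence is locally uniform. The limit is
positive on the real axis, so by Hurwitz' theorem it has no zero in either
half-plane $\pm\Re z>0$. It also inherits the bound (\ref{unif}). With $G$ an
independent standard normal variable and $0<b<\delta^2/4$, we conclude that
\begin{equation}\label{gauss}
\E[e^{bX^2}]=\E[e^{\sqrt{2b}\,GX}]\le\E[e^{2bG^2/\delta^2}]<\infty. \qedhere
\end{equation}
\end{proof}

For the tail theorem we use Hadamard's theorem \cite[Ch.~I]{Le} in the following
form. An entire function $g$ of order less than $q+2$, where $q\ge0$ is an integer,
with $g(0)=1$ and with zeros $-t_j<0$, satisfies
\begin{equation}\label{had}
\log g(w)=Q(w)+\sum_j\int_0^{w/t_j}\frac{(-s)^{q+1}}{1+s}\,ds,
\qquad w\notin(-\infty,0),
\end{equation}
where $Q$ is the Taylor polynomial of $\log g$ at $0$ of degree $q+1$.

\begin{proof}[Proof of Theorem \ref{tail}]
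Let $X'$ be an independent copy of $X$ and put $Y=X-X'$. Then
$\E[e^{zY}]=\E[e^{zX}]\E[e^{-zX}]=g(z^2)$, where $g$ is entire and has only
negative zeros. By Young's inequality $g$ has finite order. Put
$K(x)=\log\E[e^{xY}]$ for real $x$, so that $\log|g(z^2)|\le K(\Re z)$. We claim
that for even $q\ge2$,
\begin{equation}\label{desc}
\text{if $g$ has order less than $q+2$, then $K(x)=O(x^{2q-2})$ as $x\to\infty$.}
\end{equation}
The conclusion shows that $g$ has order at most $q-1$, so for $q>2$ the claim
applies again with $q-2$. Descending to $q=2$ gives $K(x)=O(x^2)$. As in
(\ref{gauss}), $\E[e^{b'Y^2}]<\infty$ for some $b'>0$. Jensen's inequality gives
$\E[e^{b'(X-\E X)^2}]\le\E[e^{b'Y^2}]$, and the theorem follows.

To prove (\ref{desc}), let $\alpha=2\pi/(2q+1)$ and $c=\cos\alpha\in(0,1)$. The
angle is chosen so that $\cos2q\alpha=\cos2(q+1)\alpha=c$. Thus the operation
\[
DF(r)=\Re F(re^{2i\alpha})-cF(r),\qquad r>0,
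\]
annihilates $w^q$ and $w^{q+1}$, and so $DQ(r)=O(r^{q-1})$ for $r\ge1$. Since $q$
is even, each integral in (\ref{had}) differs from $\ell(w/t_j)$ by a real multiple
of $w^{q+1}$, where $\ell(w)=\int_0^ws^q(1+s)^{-1}ds$. Moreover $D\ell\ge0$, because
\[
\Re\ell(re^{2i\alpha})=c\int_0^r\frac{s^q(1+s)}{|1+se^{2i\alpha}|^2}\,ds\ge c\,\ell(r).
\]
Applying $D$ to (\ref{had}) at $r=x^2\ge1$, we get
\[
K(cx)\ge\log|g(x^2e^{2i\alpha})|\ge cK(x)-Cx^{2q-2}.
\]
So $k(x)=K(x)/x$ satisfies $k(x)-k(cx)\le(C/c)x^{2q-3}$ for $x\ge1$. Summing this
over $x,cx,c^2x,\dots$ until the argument falls below $1$ gives
$k(x)=O(x^{2q-3})$.
\end{proof}

\section{$2D$ Coulomb gas with conductors}\label{sec:cond}

In this section and the next we prove Theorem \ref{gas}. All sets $S$ have $n$
elements. We use the following standard consequences of the Gauss-Lucas and Hurwitz
theorems \cite[Lemma 2.4]{Wa}. Multiplying variables by positive constants,
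differentiating, setting a variable to zero, and taking limits at bounded degree
all preserve stability, unless the result is identically zero.

Let $H$ be the Hilbert space of real functions on $\C$ with square integrable
gradient, modulo constants, with
$\langle u,v\rangle=\frac1{2\pi}\int\nabla u\cdot\nabla v$. Let $\mu$ be a signed
measure of total mass zero with smooth densities on finitely many circles. By
Green's formula, its potential $u(x)=-\int\log|x-y|\,d\mu(y)$ lies in $H$ and
satisfies $\langle u,v\rangle=\int v\,d\mu$ for $v\in H$.

Take $\delta>0$ so small that the discs $|x-x_i|\le\delta$ are disjoint and lie in
$|x|<1/\delta$. Let $\Omega$ be the large open disc with the small ones removed,
and put
\[
u_S(x)=\sum_{i\in S}\log\frac{\max(|x|,1/\delta)}{\max(|x-x_i|,\delta)} .
\]
This is the potential of a unit charge spread uniformly on each circle
$|x-x_i|=\delta$, $i\in S$, and a charge $-n$ on $|x|=1/\delta$. The mean value
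property gives
\begin{equation}\label{energy}
\|u_S\|^2=-2\log\Delta(S)+(n^2+n)\log(1/\delta).
\end{equation}

\begin{proposition}\label{cond}
Let $C_1,\dots,C_L$ be circles bounding disjoint closed discs in $\Omega$. Let
$V\subset H$ consist of the functions that are constant on each $C_l$, and let $P$
be the orthogonal projection onto $V$. Then $\sum_S\exp(-\|Pu_S\|^2)\,t^S$ is
stable.
\end{proposition}

The proof uses the strong Szeg\H{o} theorem in its monotone form \cite[Ch.~6]{Si}.
Let $\theta_1,\dots,\theta_M$ have the circular unitary ensemble (CUE) density,
proportional to $\prod_{j<j'}|e^{i\theta_j}-e^{i\theta_{j'}}|^2$. If $F$ is a real
trigonometric polynomial of mean zero, then
\begin{equation}\label{szego}
\E\Big[\exp\sum_jF(\theta_j)\Big]\ \text{ increases to }\
\exp\sum_{k\ge1}k|\hat F_k|^2\quad\text{as }M\to\infty .
\end{equation}

\begin{proof}
\emph{Step 1: $M$ particles on each circle.}
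Let $c_l$ be the center of $C_l$ and $m_l$ the uniform probability measure on it.
Put
\[
d\nu_l(y)=\prod_{l'\ne l}|y-c_{l'}|^{-2M}dm_l(y),\qquad
\tau=\sum_it_i\delta_{x_i}+\sum_ls_l\nu_l,\qquad d=n+LM .
\]
If all $t_i$ and $s_l$ have positive real part, then $\Re\int|\pi|^2d\tau>0$ for
every nonzero polynomial $\pi$. So the matrix
$(\int x^j\bar x^k\,d\tau)_{0\le j,k<d}$ is invertible, and its determinant is a
stable polynomial in $(t,s)$. By Andr\'eief's identity, this determinant is
$\frac1{d!}\int\Delta^2\,d\tau^{\otimes d}$. Extracting the coefficient of
$s_1^M\cdots s_L^M$, we find that
\begin{equation}\label{bath}
\sum_St^S\int\Delta(S\cup y)^2\prod_{l\le L,\ j\le M}d\nu_l(y_{lj})
\end{equation}
is stable. Here $S\cup y$ denotes the points $x_i$, $i\in S$, together with all the
$y_{lj}$.

Let $\sigma_l=\sum_j\delta_{y_{lj}}-Mm_l$. For $x$ outside $C_l$ we have
\[
\sum_j\log|x-y_{lj}|=\int\log|x-y|\,d\sigma_l(y)+M\log|x-c_l| .
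\]
Use this in every factor of $\Delta(S\cup y)^2$ that joins a circle to an $x_i$ or
to another circle. The resulting factors $|y_{lj}-c_{l'}|^{2M}$ cancel the
densities of the $\nu_l$, and the factors $|x_i-c_l|^{2M}$ can be absorbed into
$t_i$. Up to a positive constant, (\ref{bath}) becomes the stable polynomial
\begin{equation}\label{ZS}
\sum_S\Delta(S)^2\,\E[e^{Z_S}]\,t^S,\qquad
Z_S=-2\sum_l\int u_S\,d\sigma_l+\sum_{l\ne l'}\iint\log|y-y'|\,d\sigma_l\,d\sigma_{l'} .
\end{equation}
The expectation is over independent CUE angles $\theta_{lj}$ on the $L$ circles,
and the last sum is over ordered pairs.

\emph{Step 2: Fourier coordinates.}
Let $\iota$ run over the triples $(l,k,\psi)$ with $k\ge1$ and
$\psi\in\{\cos,\sin\}$. Let $e_\iota$ be the potential of
$2\sqrt k\,\psi(k\theta)\,dm_l$, and put $\xi_\iota=k^{-1/2}\sum_j\psi(k\theta_{lj})$.
The $e_\iota$ belonging to one circle are orthonormal, and all the $e_\iota$
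together span a dense subspace of $V^\perp$. Write their Gram matrix as
$\Gamma=I-J$, and put $h_\iota=\langle u_S,e_\iota\rangle$. Expanding $u_S$ on $C_l$
and $\log|y-y'|$ on $C_l\times C_{l'}$ in Fourier series gives
\[
Z_S=-2h\cdot\xi+\xi\cdot J\xi .
\]
These functions are smooth, so the entries of $h$ and $J$ are absolutely summable.
In particular $J$ is of trace class.

The operator $\Gamma$ is injective on $\ell^2$. Indeed, suppose that
$\sum a_\iota e_\iota=0$ in $H$. The part of the sum belonging to $C_l$ is harmonic
off $C_l$, and it is harmonic near $C_l$ because the other parts are. Having finite
energy, it is constant, so its coefficients vanish. As $\Gamma\ge0$ and $J$ is
compact, it follows that $J\le\lambda I$ for some $\lambda\in(0,1)$.

\emph{Step 3: the limit $M\to\infty$.}
By (\ref{szego}), $\E[e^{2a\cdot\xi}]$ increases to $e^{|a|^2}$ for every finitely
supported real vector $a$. So the $\xi_\iota$ converge jointly in law to
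independent $\mathcal N(0,1/2)$ variables, and $\E[\xi_\iota^2]\le1/2$. Let a
subscript $m$ denote truncation to the frequencies $k\le m$. By summability of $h$
and $J$, $Z_{S,m}\to Z_S$ in $L^1$ as $m\to\infty$, uniformly in $M$.

Fix $s\in(1,1/\lambda)$ and let $A$ be the positive part of $sJ_m$. Write
$e^{\xi\cdot A\xi}$ as the average of $e^{\sqrt2\,A^{1/2}G\cdot\xi}$ over a standard
normal vector $G$. The bound $\E[e^{2a\cdot\xi}]\le e^{|a|^2}$ then yields
\[
\E[e^{sZ_{S,m}}]\le\det(I-A)^{-1/2}\exp\left(s^2h_m\cdot(I-A)^{-1}h_m\right).
\]
This is bounded uniformly in $m$ and $M$, since $0\le A\le s\lambda I$ and
$\operatorname{tr}A\le s\sum|J_{\iota\iota'}|$. The variables $e^{Z_{S,m}}$ are thus
uniformly integrable, and we may interchange the two limits:
\[
\lim_{M\to\infty}\E[e^{Z_S}]
=\lim_{m\to\infty}(\det\Gamma_m)^{-1/2}\exp\left(h_m\cdot\Gamma_m^{-1}h_m\right)
=(\det\Gamma)^{-1/2}\exp\left(\|u_S\|^2-\|Pu_S\|^2\right).
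\]
For the last equality, note that $h_m\cdot\Gamma_m^{-1}h_m$ is the squared norm of
the projection of $u_S$ onto the span of the $e_\iota$ with $k\le m$. Neither
$\det\Gamma>0$ nor, by (\ref{energy}), $\Delta(S)^2e^{\|u_S\|^2}$ depends on $S$.
The limit of (\ref{ZS}) is therefore a positive multiple of the polynomial in the
proposition.
\end{proof}

\section{Proof of Theorem \ref{gas}}\label{sec:pf}

Put $\kappa=2/p>1$ and $\rho=(\kappa-1)/(\kappa+1)$. We will place the circles so
that, for every $S$,
\begin{equation}\label{goal}
\|Pu_S\|^2=\kappa^{-1}\|u_S\|^2+o(1)\qquad\text{as }\delta\to0 .
\end{equation}
By (\ref{energy}), this gives
$\exp(-\|Pu_S\|^2)=\delta^{(n^2+n)/\kappa}\Delta(S)^p(1+o(1))$. The theorem then
follows from Proposition \ref{cond} by letting $\delta\to0$.

Given $\delta$ and $\varepsilon>0$, use Vitali's covering theorem to choose finitely
many disjoint closed discs $B_l\subset\Omega$, with centers $c_l$ and radii
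$R_l<\varepsilon$, that cover all of $\Omega$ but an area $\varepsilon$. Let $C_l$
have center $c_l$ and radius $r_l=\sqrt\rho\,R_l$. Define
\[
\chi_l(x)=\min\left\{1,\ \frac{r_l^2|x-c_l|^{-2}-\rho}{1-\rho}\right\}
\ \text{ on }B_l,\qquad\chi_l=0\ \text{ off }B_l .
\]
This is a Lipschitz function, equal to $1$ on and inside $C_l$, with
$|\nabla\chi_l|=O(1/R_l)$. For $u=u_S$, set
\[
v=\kappa^{-1}\Big(u-\sum_l\chi_l\,(u-u(c_l))\Big)\in V .
\]
Since $u$ is harmonic in $\Omega$, it is orthogonal to each term of the sum. Hence
$\langle u,v\rangle=\kappa^{-1}\|u\|^2$, and it remains to show that $v$ is close
to $Pu$.

Let $\phi\in V$. Suppose for a moment that $u$ were affine on $B_l$, with gradient
$a$. Then $v$ would be constant inside $C_l$, and between $C_l$ and $\partial B_l$
it would be the harmonic function
\[
\text{const}+\frac{a\cdot(x-c_l)}{\kappa(1-\rho)}
\left(1-\frac{r_l^2}{|x-c_l|^2}\right).
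\]
The normal derivative of this function on $\partial B_l$ equals that of $u$,
because $\kappa=(1+\rho)/(1-\rho)$. Its normal derivative on $C_l$, where $\phi$ is
constant, has mean zero. Green's formula would give
$\int_{B_l}\nabla(u-v)\cdot\nabla\phi=0$.

The actual $u$ has bounded first and second derivatives on $\Omega$. Replacing it
on $B_l$ by its affine approximation at $c_l$ changes $\nabla(u-v)$ by
$O_\delta(\varepsilon)$ pointwise. Off the discs $B_l$ we have
$|\nabla(u-v)|\le|\nabla u|$. The $L^2$ norm of $\nabla u$ on the uncovered part of
$\Omega$ is $O_\delta(\sqrt\varepsilon)$. Its $L^2$ norm off $\Omega$ is
$O(\delta)$, since $\nabla u=O(1)$ inside the discs $|x-x_i|<\delta$ and
$\nabla u=O(|x|^{-2})$ for $|x|>1/\delta$. By the Cauchy-Schwarz inequality,
\[
\|Pu-v\|=\sup_{\phi\in V,\ \|\phi\|\le1}\langle u-v,\phi\rangle
=O(\delta)+O_\delta(\sqrt\varepsilon).
\]
Choose $\varepsilon=\varepsilon(\delta)$ so that this is $O(\delta)$ for all $S$.
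Since $\|u\|^2=O(\log(1/\delta))$, we obtain
$\|Pu\|^2=\langle u,Pu\rangle=\langle u,v\rangle+o(1)$, which is (\ref{goal}).
\qed

\section{Complex Gaussian Multiplicative Chaos}\label{sec:gmc}

Let $U\subset\C$ be a nonempty bounded open set, let $0<\beta<\sqrt2$, and put
$p=\beta^2$. Let $W_U=\int_Ue^{i\beta h(x)}dx$ be the whole-plane chaos of
\cite[Section 6.1]{NW}, where $h$ is a Gaussian free field. We use only two
properties of $W_U$, both recorded there (see also \cite[Appendix A]{LSZW}). Its
law is invariant under rotations, and
\begin{equation}\label{moments}
\E|W_U|^{2k}=\int_{U^{2k}}D(x,y)^p\,dx\,dy,\qquad
D(x,y)=\frac{\prod_{i<j}|x_i-x_j||y_i-y_j|}{\prod_{i,j}|x_i-y_j|}.
\end{equation}
Multiplying $W_U$ by a normalizing constant affects nothing below.

\begin{theorem}\label{chaos}
For every $\beta\in(0,\sqrt2)$, $\Re W_U\in\LY$. In particular,
$\E[\exp(z\Re W_U)]$ has only pure imaginary zeros.
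\end{theorem}

This contradicts \cite[Proposition 18]{NW}. The proof given there uses the
asymptotics $\log\E|W_U|^{2k}\sim\beta^2k\log k$ from \cite[Proposition 19]{NW}. A
factor $1/2$ is missing: the cited result of Gunson and Panta \cite{GP} has
$\frac12\beta^2k\log k$, as does the moment bound in \cite{JSW}. The following
estimate refutes the stated asymptotics directly when $\beta>1$. The use of
Cauchy's determinant for this gas goes back to \cite{DL}.

\begin{proposition}\label{mom}
There is $C<\infty$ such that $\E|W_U|^{2k}\le(Ck)^k$ for all $k\ge1$. Hence
$\E[\exp(b|W_U|^2)]<\infty$ for small $b>0$.
\end{proposition}

\begin{proof}
By Cauchy's identity, $D(x,y)=|\det((x_i-y_j)^{-1})|$. Hadamard's determinant
inequality and $p/2\le1$ give $D(x,y)^p\le\prod_i\sum_j|x_i-y_j|^{-p}$. Integrate
this, using that $\sup_y\int_U|x-y|^{-p}dx<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chaos}]
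Rotation invariance and Proposition \ref{mom} give (1) and (2) of Definition
\ref{def}. They also show that
\[
\E[\exp(z\Re W_U)]=g(z^2),\qquad
g(w)=\sum_{k\ge0}\frac{\E|W_U|^{2k}}{4^k(k!)^2}\,w^k .
\]
Let $\mathcal X$ and $\mathcal Y$ be two independent samples of $n$ independent
uniform points of $U$. Put $\eta=|U|/2n$ and
\[
g_n(w)=\sum_{k=0}^n(\eta^2w)^k
\sum_{\substack{A\subset\mathcal X,\ B\subset\mathcal Y\\|A|=|B|=k}}D(A,B)^p .
\]
The $n$-element subsets of $\mathcal X\cup\mathcal Y$ are the sets
$A\cup(\mathcal Y\setminus B)$ with $A$ and $B$ as in this sum. They satisfy
\[
\Delta\big(A\cup(\mathcal Y\setminus B)\big)
=\Delta(\mathcal Y)\,D(A,B)\prod_{x\in A}c_x\prod_{y\in B}d_y^{-1},
\]
where $c_x=\prod_{y\in\mathcal Y}|x-y|$ and
$d_y=\prod_{y'\in\mathcal Y\setminus\{y\}}|y-y'|$. For $\Re z>0$, apply Theorem
\ref{gas} to these $2n$ points, with $t_x=\eta z\,c_x^{-p}$ for $x\in\mathcal X$ and
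$t_y=(\eta z)^{-1}d_y^{-p}$ for $y\in\mathcal Y$. The polynomial takes the value
$\Delta(\mathcal Y)^p\,t^{\mathcal Y}g_n(z^2)$, so $g_n(z^2)\neq0$. Thus all zeros
of $g_n$ are negative. As $g_n(0)=1$, factoring $g_n$ gives
$|g_n(w)|\le\exp(g_n'(0)|w|)$.

By (\ref{moments}) and the law of large numbers for $U$-statistics, each
coefficient of $g_n$ converges in probability to the corresponding coefficient of
$g$. (For a bounded kernel the variance is $O(1/n)$, and an integrable kernel can
be approximated in $L^1$ by bounded ones.) Along a subsequence, all the
coefficients converge almost surely. The bound on $|g_n|$ then gives $g_n\to g$
locally uniformly. By Hurwitz' theorem, $g$ has no zeros off $(-\infty,0]$.
\end{proof}

\begin{remark}
Proposition 20 of \cite{NW} asserts that PIZ fails for certain discrete chaoses.
Its proof relies on the same incorrect tail estimate. Theorem \ref{chaos} concerns
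the continuum model only, and we do not decide whether the discrete statement is
true. The use of Theorem \ref{weak} in \cite{NW} for Villain models is not affected
by the error.
\end{remark}

\end{document}
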